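\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\renewcommand{\Pr}{{\rm Pr}}
\newcommand{\E}{{\rm E}}
\newcommand{\ex}{{\rm ex}}
\newcommand{\Ent}{{\rm Ent}}
\newcommand{\A}{{\cal A}}
\newcommand{\F}{{\cal F}}
\newcommand{\J}{{\cal J}}
\renewcommand{\P}{{\cal P}}
\newcommand{\Q}{{\cal Q}}
\newcommand{\R}{{\cal R}}
\newcommand{\Sc}{{\cal S}}
\newcommand{\T}{{\cal T}}
\newcommand{\pf}[1]{\noindent{\bf #1:} }
\newcommand{\qed}{\hfill$\square$\medskip}

\title{Three phases in the decomposition of random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $f(H)$ be the least number of complete $r$-partite $r$-uniform hypergraphs into which an $r$-uniform hypergraph $H$ can be decomposed, where $r\ge3$. Peng proved that $H\in H^{(r)}(n,p)$ typically has $f(H)=(1-\pi(K_r^{(r-1)})+o(1))\binom n{r-1}$ when $(\log n)^{2.001}/n\le p\le1/2$. We show that this formula holds whenever $np\to\infty$ and $1-p\ge C/\log n$, and that both conditions are best possible, up to the value of $C$. For larger $p$ there are two further phases: $f(H)=(1/r+o(1))\binom n{r-1}$ if $n^{-1/2}\log n\ll1-p\ll1/\log n$, and $f(H)=o(n^{r-1})$ if $1-p\le n^{-1/2-\delta}$. For constant $p$ we reduce the error term to $O(n^{r-2}\log^2n)$, and for $r=3$ we find $f(H)$ exactly. The method also shows that the bipartition number of $G(n,1/2)$ is $n-\Theta(\log n)$, which answers a question of Alon, Bohman, and Huang.
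\end{abstract}

\section{Introduction}
The {\it bipartition number} $f(G)$ of a graph $G$ is the least number of complete bipartite graphs whose edge sets partition $E(G)$. Graham and Pollak \cite{gp} proved $f(K_n)=n-1$. Stars give $f(G)\le n-\alpha(G)$, and Erd\H{o}s conjectured that equality is typical for $G\in G(n,1/2)$. This was disproved by Alon \cite{alon2}, and by a larger margin by Alon, Bohman, and Huang \cite{abh}. In the other direction, Chung and Peng \cite{cp} obtained $f(G)\ge n-o((\log n)^{3+\epsilon})$ for constant $p\le1/2$. The order of $n-f(G)$ was found by Alon \cite{alon2} for small $p$, and by Bohman and Hofstad \cite{bh} for every constant $p<1/2$.

For an $r$-uniform hypergraph $H$, define $f(H)$ in the same way with complete $r$-partite $r$-uniform hypergraphs. Alon \cite{alon1} showed $f(K_n^{(r)})=\Theta(n^{\lfloor r/2\rfloor})$; see \cite{babu} for recent work on the constant. The random hypergraph $H^{(r)}(n,p)$, which contains each $r$-subset of $[n]$ independently with probability $p$, needs many more parts. Let $\ex(n,K_r^{(r-1)})$ and $\pi=\pi(K_r^{(r-1)})$ be the Tur\'an number and the Tur\'an density of the complete $(r-1)$-uniform hypergraph on $r$ vertices. Peng \cite{peng} proved that for $r\ge3$ and $(\log n)^{2.001}/n\le p\le1/2$, with high probability
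\begin{equation}\label{eq:peng}
f(H)=(1-\pi+o(1))\binom n{r-1}.
\end{equation}
He noted that his method extends to $p$ bounded away from $1$. He asked what happens for other values of $p$, and what the order of the second term is.

Our main theorem gives the leading term of $f(H)$ for all $p$ outside three transition windows. We write $q=1-p$ throughout.

\begin{theorem}\label{main}
For each $r\ge3$ there are constants $C,c>0$ such that the following hold with high probability for $H\in H^{(r)}(n,p)$.
\begin{enumerate}
\item[(a)] If $np\to\infty$ and $q\ge C/\log n$, then $f(H)=(1-\pi+o(1))\binom n{r-1}$.
\item[(b)] If $q\log n\to0$ and $q\sqrt n/\log n\to\infty$, then $f(H)=(\frac1r+o(1))\binom n{r-1}$.
\item[(c)] If $q\le n^{-1/2-\delta}$ for a constant $\delta>0$, then $f(H)=o(n^{r-1})$.
\item[(d)] If $np=O(1)$ or $q\le c/\log n$, then $f(H)\le(1-\pi-\Omega(1))\binom n{r-1}$.
\end{enumerate}
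\end{theorem}

A theorem of de Caen \cite{dc} says that $1-\pi\ge1/(r-1)$, so the phases (a), (b) and (c) are distinct. Part (d) shows that (a) is the whole range of \eqref{eq:peng}, up to the value of $C$. If $np\to0$, then $H$ typically has only $o(n^{r-1})$ edges.

We next turn to the second term. Put $T=\binom n{r-1}-\ex(n,K_r^{(r-1)})$.

\begin{theorem}\label{second}
For each $r\ge3$ there is a constant $C$ such that for any $p=p(n)\in(0,1)$ and $H\in H^{(r)}(n,p)$, with high probability
\[
T-e^{C/q}p^{-1}n^{r-2}\log^2n\le f(H)\le T.
\]
In particular, $f(H)=(1-\pi)\binom n{r-1}-O(n^{r-2}\log^2n)$ for constant $p$.
\end{theorem}

For $r=3$ we have $T=\lfloor(n-1)^2/4\rfloor$, and $f(H)$ is concentrated on one value. Define
\[
\beta_j=\begin{cases}q^j&\text{if }p\le1/2,\\ p^{j+1}+q^{j+1}&\text{if }p>1/2,\end{cases}
\qquad\qquad \kappa(p)=\max\{j:\beta_j\ge1/2\}.
\]

\begin{theorem}\label{exact}
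If $p\in(0,1)$ is a constant and $H\in H^{(3)}(n,p)$, then with high probability
\[
f(H)=\left\lfloor\frac{(n-1)^2}4\right\rfloor-\kappa(p).
\]
\end{theorem}

For example, $\kappa(1/2)=1$. Thus for $r=3$ the second term in \eqref{eq:peng} is $-n/4+O(1)$. A related result is due to Allen, B\"ottcher, Hladk\'y, and Piguet \cite{abhp}. In our language they allow only parts of the form $\{u\}\times\{v\}\times A$, and show that about $T$ of them are needed when $np\to\infty$, and exactly $T$ when $p>1/2$ is constant.

Our notation is as follows. We put $k=r-1$ and identify a hypergraph with its edge set. Logarithms are natural, and $n$ is large. A {\it piece} is a complete $r$-partite hypergraph $A_1\times\cdots\times A_r$, written so that $|A_1|\le\cdots\le|A_r|$. As in \cite{peng}, its {\it prefix} is $A_1\times\cdots\times A_k$. More generally, any complete $k$-partite $k$-uniform hypergraph $P$ is called a prefix. It is {\it trivial} if $|P|=1$, and then we regard it as a $k$-set. For a vertex $v$ outside $P$, the set $P\times v=\{S\cup\{v\}:S\in P\}$ is a {\it tile} of $P$. Every piece is a disjoint union of tiles of its prefix. Conversely, if $H$ is a disjoint union of tiles of prefixes from a family $\P$, then merging the tiles with a common prefix gives $f(H)\le|\P|$.

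A family $D$ of $k$-sets {\it hits} an $r$-set $F$ if $F$ contains a member of $D$. Let $u(D)$ be the number of $r$-sets not hit by $D$. Then $T$ is the least size of a family with $u(D)=0$. Taking such a family as trivial prefixes gives Peng's bound $f(H)\le T$ for every $H$.

Here is an outline of the proofs. The lower bounds in phase (a) follow the plan of \cite{peng}: fix the prefixes, show that the nontrivial ones are unlikely to cover the edges missed by the trivial ones, and take a union bound. We improve both the probability estimate and the count of the choices. In phase (b), the lower bound is a dimension count. To match it, we build prefixes whose tiles form an almost square triangular linear system, and turn this system into an actual partition. In phase (c), a single piece deals with many non-edges at once, by means of induced matchings.

Section 2 contains some lemmas and Section 3 the probability estimate. Theorems \ref{second} and \ref{main}(a) are proved in Section 4, and Theorem \ref{exact} in Section 5. Sections 6 and 7 complete the proof of Theorem \ref{main}. In Section 8 we treat graphs and list what remains open.

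\section{Lemmas}
We use Harris' inequality, which says that decreasing events are positively correlated. We also use two standard tail bounds. A binomial variable $X$ satisfies $\Pr(X\ge x)\le(e\E X/x)^x$. A sum of $d$ independent variables with values in $[0,a]$ differs from its mean by at least $\lambda$ with probability at most $2e^{-2\lambda^2/(da^2)}$ (Hoeffding's inequality).

The first lemma is a version of \cite[Lemma 1]{peng}.

\begin{lemma}\label{size}
Let $r\ge2$ and $s_0=(r+1)q^{-1}\log n$. With high probability the prefix of every piece contained in $H\in H^{(r)}(n,p)$ has size at most $s_0$. The number of prefixes of size at most $s_0$ is $\exp(O(q^{-1}\log^2n))$.
\end{lemma}

\pf{Proof} There are at most $n^{ra}$ pieces with $|A_r|=a$. If the prefix is larger than $s_0$, the piece lies in $H$ with probability at most $e^{-qs_0a}=n^{-(r+1)a}$. Now sum over $a\ge1$. For the second claim, each part of the prefix has at most $s_0$ vertices. \qed

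In the next two lemmas $r\ge3$, and implied constants depend only on $r$. The first is a quantitative form of supersaturation \cite{es}.

\begin{lemma}\label{super}
Give each $k$-subset $S$ of $[n]$ a weight $x_S\in[0,1]$. Let $\rho$ be the average weight, and let $\eta$ be the average of $\prod_{S\subset F}x_S$ over all $r$-sets $F$. Then $\rho\le\pi+O(\sqrt\eta+1/n)$. Consequently there is a constant $C_0$ such that every family $D$ of $k$-sets satisfies
\begin{equation}\label{eq:super}
T-|D|\le(1-\pi)\binom nk-|D|\le C_0\left(\sqrt{u(D)n^{k-1}}+n^{k-1}\right).
\end{equation}
\end{lemma}

\pf{Proof} As $k\ge2$, a blow-up of a $K_r^{(k)}$-free hypergraph is $K_r^{(k)}$-free. Hence $\ex(m,K_r^{(k)})\le\pi m^k/k!$ for every $m$. Choose a random set of $m$ vertices, $r\le m\le n$, and keep each of its $k$-subsets $S$ independently with probability $x_S$. Deleting one edge from each copy of $K_r^{(k)}$ gives
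\[
\rho\binom mk-\eta\binom mr\le(\pi+O(1/m))\binom mk .
\]
So $\rho\le\pi+O(1/m)+\eta m$, and we take $m=\min\{n,\lceil r/\sqrt\eta\,\rceil\}$.

The second inequality in \eqref{eq:super} is the case where $x$ is the indicator of the complement of $D$. The first holds because $\ex(n,K_r^{(k)})/\binom nk$ is non-increasing in $n$, by averaging. \qed

In particular, $T=(1-\pi)\binom nk-O(n^{k-1})$. Although the extremal families are unknown for $r\ge4$, we can show that nearly extremal families are few. The idea of conditioning until the remaining variables are almost independent appears in \cite{rt} and \cite{ks}.

\begin{lemma}\label{count}
Let $y\ge n^{k-1}\log^2n$. The number of families $D$ of $k$-sets with $|D|\le T+y$ and $u(D)\le y^2/n^{k-1}$ is $\exp(O(y\log n))$.
\end{lemma}

\pf{Proof} Put $\alpha=y/n^k$. Choose such a family $D$ uniformly at random, and let $X_S$ be the indicator of $S\notin D$. The distribution of $D$ is invariant under permutations of $[n]$. Hence, for each $k$-set $S$ and each $r$-set $F$,
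\[
\E X_S\ge\pi-O(\alpha),\qquad \E\prod_{S\subset F}X_S=O(\alpha^2).
\]
Let $\A_m$ be the list of all $X_S$ for which $S$ meets $[m]$. Let $h_m$ be the conditional entropy $\Ent(X_S\mid\A_m)$ for $S$ disjoint from $[m]$. It does not depend on $S$, and it is non-increasing in $m$. Ordering the $k$-sets by their least elements, we get from the chain rule that
\begin{equation}\label{eq:chain}
\Ent(D)\le n^{k-1}\sum_{m=0}^{n-k}h_m .
\end{equation}

Fix $m\le n/2$ and put $x_S=\E(X_S\mid\A_m)$. Let $F$ be an $r$-set disjoint from $[m]$, with $k$-subsets $S_1,\ldots,S_r$. Let $\nu$ be the law of $(X_{S_1},\ldots,X_{S_r})$ given $\A_m$, and let $\nu'$ be the product of its marginals. Their relative entropy satisfies
\[
\E\,{\rm KL}(\nu\|\nu')=\sum_{i=1}^r\big(h_m-\Ent(X_{S_i}\mid\A_m,X_{S_1},\ldots,X_{S_{i-1}})\big)\le r(h_m-h_{m+1}).
\]
Indeed, every $S_j$ with $j\ne i$ contains the vertex $F\setminus S_i$, which by symmetry we may take to be $m+1$.

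Let ${\bf1}$ be the all-ones vector. Apply the inequality ${\rm KL}(\nu\|\nu')\ge\E_\nu\phi-\log\E_{\nu'}e^\phi$, with $-\phi$ the indicator of ${\bf1}$. This gives ${\rm KL}(\nu\|\nu')\ge\frac12\nu'({\bf1})-\nu({\bf1})$. Therefore
\[
\E\prod_{S\subset F}x_S=O(\alpha^2+h_m-h_{m+1}).
\]
Now apply Lemma \ref{super} on $[n]\setminus[m]$ to the weights $\min\{1,2x_S\}$, and take expectations using Jensen's inequality. We obtain $\E\min\{1,2x_S\}\le\pi+O(\alpha+\sqrt{h_m-h_{m+1}})$. Subtracting $\E x_S$ yields
\[
\E\min\{x_S,1-x_S\}=O\big(\alpha+\sqrt{h_m-h_{m+1}}\big).
\]
A bit with mean $z\le1/2$ has entropy at most $z\log(e/z)\le z\log n+1/n$. Hence
\[
h_m\le B\big(\alpha+\sqrt{h_m-h_{m+1}}\big),\qquad\text{where } B=O(\log n).
\]

Suppose $1\le m\le n/2$ and $h_m>2B\alpha$. For each $j<m$ we then have $h_j-h_{j+1}\ge h_j^2/(4B^2)$, and so $1/h_{j+1}\ge1/h_j+1/(4B^2)$. It follows that $h_m\le\max\{2B\alpha,4B^2/m\}$ for all $1\le m\le n/2$. By monotonicity, the sum in \eqref{eq:chain} is $O(nB\alpha+B^2\log n)$. This is $O(n\alpha\log n)$, as $n\alpha\ge\log^2n$. \qed

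The bound $\max\{p,q\}^j$ in the last lemma is due to Odlyzko \cite{od}. We need a refinement.

\begin{lemma}\label{subspace}
Let $X\in\{0,1\}^m$ have independent entries of mean $p$. If $U$ is a linear subspace of $\mathbb R^m$ of codimension at least $j\ge1$, then $\Pr(X\in U)\le\beta_j\le\max\{p,q\}^j$.
\end{lemma}

\pf{Proof} We may assume that $U$ is given by equations $X_i=\phi_i$ for $1\le i\le j$, where the $\phi_i$ are linear forms in $X_{j+1},\ldots,X_m$. Put $g(1)=p$ and $g(0)=q$, and let $g$ vanish elsewhere. Then $\Pr(X\in U)=\E\prod_ig(\phi_i)$, which is at most $q^j$ if $p\le1/2$.

Let $p>1/2$. Each $\phi_i$ either is zero or depends on some coordinate, so $\Pr(\phi_i=1)\le p$. Thus $\E\,g(\phi_i)^j\le p\cdot p^j+q\cdot q^j$. Now use $\prod_ig(\phi_i)\le\frac1j\sum_ig(\phi_i)^j$. \qed

\section{An auxiliary theorem}
Let $\Q$ be a family of nontrivial prefixes and $\F$ a family of $r$-sets. We say that $\Q$ {\it handles} $\F$ if there are pairwise disjoint tiles of members of $\Q$, all contained in $H$, whose union contains $H\cap\F$. Suppose a partition of $H$ into pieces has trivial prefixes $D$ and nontrivial prefixes $\Q$. Then $\Q$ handles every family of $r$-sets not hit by $D$.

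\begin{theorem}\label{aux}
There is an absolute constant $C_1$ with the following property. Let $r\ge2$, $b\ge1$ and $0<p<1$. Suppose that every $k$-set lies in at most $\Delta$ members of $\F$, and that $\Delta|\Q|\le b|\F|$. Then for $H\in H^{(r)}(n,p)$,
\[
\Pr(\Q\text{ handles }\F)\le3\exp\left(-e^{-C_1b/q}\,p|\F|\right).
\]
\end{theorem}

This sharpens \cite[Theorem 4]{peng}. The treatment of heavy sets below is adapted from that paper. Disjointness is used for large tiles much as in \cite{alon2,bh}.

\medskip
\pf{Proof} Let $\T$ be the set of tiles of members of $\Q$ that meet $\F$. Each $P\in\Q$ satisfies $\sum_v|(P\times v)\cap\F|\le\Delta|P|$. So for every function $g\ge0$,
\begin{equation}\label{eq:weight}
\sum_{\tau\in\T}|\tau\cap\F|\,g(|\tau|)\le b|\F|\sup_{s\ge2}sg(s).
\end{equation}
Put
\[
\theta=e^{-2b/q},\qquad\mu=\theta p|\F|,\qquad K=\frac{2^{10}b}{q^3\theta},\qquad L=\frac{64bK^3}\theta .
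\]
Call $\tau\in\T$ {\it large} if $|\tau|>K$, and {\it small} otherwise. Call an $r$-set {\it heavy} if it lies in more than $L$ small tiles. A small tile with no heavy member is {\it light}.

{\it Large tiles.} For $s>K$ we have $sp^{s/2}\le pse^{-qs/4}\le32p/(q^2K)$. By \eqref{eq:weight}, the sum of $p^{|\tau|/2}$ over the large tiles is at most $q\mu/32$. Take a union bound over families of disjoint large tiles of total size at least $\mu/8$. The probability that $H$ contains such a family is at most
\[
p^{\mu/16}\prod_{\tau\text{ large}}(1+p^{|\tau|/2})\le e^{-q\mu/32}.
\]

{\it Heavy sets.} By \eqref{eq:weight}, the small tiles have total size at most $bK^2|\F|$. So the expected number of heavy edges is at most $pbK^2|\F|/L=\mu/(64K)$. With probability at least $1-e^{-\mu/(8K)}$ there are fewer than $\mu/(8K)$ heavy edges. In that case, any family of disjoint tiles in $H$ that are small but not light covers fewer than $\mu/8$ edges.

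{\it Light tiles.} Call $F\in\F$ {\it stranded} if $F\in H$ and no light tile through $F$ is contained in $H$. By Harris' inequality this has probability at least $pe^{-w(F)}$, where
\[
w(F)=-\sum_{\tau\in\T:\,F\in\tau}\log(1-p^{|\tau|-1}).
\]
For $s\ge2$,
\[
-s\log(1-p^{s-1})\le\frac s{p^{1-s}-1}\le\frac s{(s-1)q}\le\frac2q .
\]
By \eqref{eq:weight}, the average of $w$ over $\F$ is at most $2b/q$. By convexity, the number $Z$ of stranded sets has $\E Z\ge\mu$.

Whether $F$ is stranded depends only on the set $\Gamma(F)$ formed by $F$ and the members of the light tiles through $F$. Each $\Gamma(F)$ has at most $KL$ elements, and each $r$-set lies in at most $KL$ of the sets $\Gamma(F)$. So $\F$ splits into $\chi\le(KL)^2$ classes, in each of which the sets $\Gamma(F)$ are disjoint. Let $Z_i$ count the stranded sets in the $i$-th class. It is a sum of independent indicators, so H\"older's inequality gives
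\[
\E e^{-Z/\chi}\le\prod_i(\E e^{-Z_i})^{1/\chi}\le e^{-(1-1/e)\mu/\chi}.
\]
Hence $\Pr(Z\le\mu/4)\le e^{-\mu/(4\chi)}$.

Outside these three exceptional events, more than $\mu/4$ edges are stranded, while disjoint tiles in $H$ cover fewer than $\mu/4$ of them. Then $\Q$ does not handle $\F$. The theorem follows, since $1/q$, $1/\theta$, $K$ and $\chi$ are all at most $e^{O(b/q)}$. \qed

\section{Proofs of Theorem \ref{second} and Theorem \ref{main}(a)}
\pf{Proof of Theorem \ref{second}} Only the lower bound needs proof. Let $C_2$ be a large constant depending on $r$, and put
\[
\Delta=\lceil e^{C_2/q}p^{-1}\log^2n\rceil,\qquad C_3=C_0^2+C_0+2 .
\]
Assume that the conclusion of Lemma \ref{size} holds, and that $H$ has a partition into at most $T-C_3\Delta n^{k-1}$ pieces. Let $D$ and $\Q$ be its families of trivial and nontrivial prefixes.

Among the $r$-sets not hit by $D$, choose a maximal family $\F$ in which every $k$-set lies in at most $\Delta$ members. We choose it greedily in a fixed order, so that $\F$ is determined by $D$. Put $y=r|\F|/\Delta$, and let $D'$ consist of the $k$-sets lying in exactly $\Delta$ members of $\F$. Then $D'\cap D=\emptyset$ and $|D'|\le y$.

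By maximality, every $r$-set not hit by $D\cup D'$ belongs to $\F$. So $u(D\cup D')\le y\Delta$, and \eqref{eq:super} gives
\[
|\Q|+C_3\Delta n^{k-1}\le T-|D|\le y+C_0\left(\sqrt{y\Delta n^{k-1}}+n^{k-1}\right)\le2y+(C_3-2)\Delta n^{k-1}.
\]
Therefore
\[
|\Q|\le2y,\qquad y\ge\Delta n^{k-1},\qquad u(D\cup D')\le y^2/n^{k-1}.
\]

Fix the value of $|\F|$, and hence of $y$. By Lemma \ref{count} there are $\exp(O(y\log n))$ choices for $D\cup D'$. The same bound holds for $D'$, and therefore for $D$. There are $\exp(O(q^{-1}y\log^2n))$ choices for $\Q$. For each pair $(D,\Q)$, Theorem \ref{aux} applies with $b=2r$. It shows that $\Q$ handles $\F$ with probability at most
\[
3\exp\left(-e^{(C_2-2rC_1)/q}\,r^{-1}y\log^2n\right).
\]
If $C_2$ is large, the sum over all pairs is at most $e^{-y\log^2n}$. The sum over the at most $n^r$ values of $|\F|$ is then $o(1)$. \qed

\pf{Proof of Theorem \ref{main}(a)} Take $C$ to be ten times the constant of Theorem \ref{second}. If $p\ge n^{-0.8}$, the error term in that theorem is at most $n^{k-0.1}\log^2n$, and we are done.

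Suppose $p<n^{-0.8}$. Every edge of a piece with a nontrivial prefix lies in a piece with part sizes $1,\ldots,1,2,2$. The expected number of these in $H$ is $O(n^{r+2}p^4)=o(n^k)$. So with high probability all edges of $H$ are hit by a family $D$ with $|D|\le f(H)+o(n^k)$.

Fix $\epsilon>0$. If $|D|\le T-\epsilon n^k$, then $u(D)\ge(\epsilon/2C_0)^2n^r$ by \eqref{eq:super}. The probability that some such $D$ hits all edges is at most $2^{n^k}\exp(-(\epsilon/2C_0)^2pn^r)$. This tends to $0$ since $np\to\infty$. \qed

\section{Proof of Theorem \ref{exact}}
In this section constants may depend on $p$. Write $\kappa=\kappa(p)$, and note that $\kappa\ge1$.

\medskip
\pf{Proof of the upper bound} Let $O$ be a star (a set of pairs through one vertex), with $\kappa$ pairs if $p\le1/2$ and $\kappa+1$ pairs if $p>1/2$. Consider a vertex $v$ outside $O$. If $p\le1/2$, call $v$ {\it suitable} when none of the triples $S\cup\{v\}$, $S\in O$, is an edge. If $p>1/2$, call it suitable when all or none of them are edges. In both cases $v$ is suitable with probability $\beta_\kappa\ge1/2$.

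Fix $\lfloor n^{1/3}\rfloor$ vertex-disjoint stars of this size, and consider only vertices outside all of them. By the central limit theorem, each star has at least $n/2$ suitable vertices with probability at least $1/3$. These events are independent. So with high probability some star $O$ has a set $B$ of $\lfloor n/2\rfloor$ suitable vertices.

Put $A=[n]\setminus B$. Let $D$ consist of the pairs inside $A$ or inside $B$, except those of $O$. Then $|D|=T-|O|$, and the only triples not hit by $D$ are $S\cup\{v\}$ with $S\in O$ and $v\in B$. For $p\le1/2$ none of them is an edge. For $p>1/2$ the edges among them form at most one piece. Hence $f(H)\le T-\kappa$.

\medskip
\pf{Proof of the lower bound} Assume that the conclusion of Lemma \ref{size} holds, and that $H$ has a partition into at most $T-\kappa-1$ pieces. Let $D$ and $\Q$ be its trivial and nontrivial prefixes. The complement $G$ of the graph $D$ has $m>n^2/4$ edges. Let $\F$ be its family of triangles, and put $x=|\F|$.

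We use an averaging argument from \cite{efps}. For $A=N_G(v)$ and $B=[n]\setminus A$, the number of edges of $G$ inside $A$ or inside $B$ is $m-\sum_{a\in A}d_G(a)+2e_G(A)$. Its average over $v$ is at most $m-4m^2/n^2+6x/n\le6x/n$. Fix a partition $A\cup B$ for which this number is at most $6x/n$.

Let $O_A$ and $O_B$ be the sets of edges of $G$ inside $A$ and inside $B$. Let $I$ be the set of pairs of $D$ between $A$ and $B$. Since $|D|+|\Q|\le T-\kappa-1$,
\begin{equation}\label{eq:budget}
\left[\binom{|A|}2+\binom{|B|}2-T\right]+|I|+|\Q|+\kappa+1\le|O_A|+|O_B|\le\frac{6x}n .
\end{equation}
The bracket is nonnegative, and it is at least $(|A|-n/2)^2-1/4$.

For a given $x$, it follows that there are at most $2^n\exp(O(xn^{-1}\log^2n))$ choices for $(D,\Q)$. By Theorem \ref{aux} with $\Delta=n$ and $b=6$, the probability that $\Q$ handles $\F$ is at most $3e^{-\Omega(x)}$. A union bound shows that with high probability every such partition has $x=O(n)$. By \eqref{eq:budget}, the families $O_A,O_B,I,\Q$ then have bounded size, and $|A|=n/2+O(1)$.

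There are only $\exp(O(\log^2n))$ possible quadruples $(O_A,O_B,I,\Q)$. For each one, let $W$ be the set of the $O(\log n)$ vertices that it involves. We claim that with high probability every quadruple has the following two properties.
\begin{enumerate}
\item[(i)] If $S\in O_A$ and $S'\in O_B$, then there is $v\notin W$ such that $S\cup\{v\}$ and $S'\cup\{v\}$ are edges, and neither lies in a tile $P\times v\subseteq H$ with $P\in\Q$.
\item[(ii)] If $|O_A|\ge|\Q|+\kappa+1$, then for at most $(\frac14+\frac12\beta_{\kappa+1})n$ vertices $v\notin W$, the indicator vector of $\{S\in O_A:S\cup\{v\}\in H\}$ lies in the span of the indicator vectors of the sets $P\cap O_A$, $P\in\Q$. The same holds for $O_B$.
\end{enumerate}
For (i), note that $S$ and $S'$ are disjoint. So a nontrivial prefix that contains one of them also contains a pair different from both. Asking that one such pair from each of these prefixes forms a non-edge with $v$, we see that a given $v$ works with probability at least $p^2q^{|\Q|}$. For (ii), a given $v$ is counted with probability at most $\beta_{\kappa+1}<1/2$, by Lemma \ref{subspace}. Different vertices $v\notin W$ behave independently. So each property fails with probability $e^{-\Omega(n)}$, and the claim follows.

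Now let $v\in B\setminus W$ and $S\in O_A$. The triple $S\cup\{v\}$ is not hit by $D$, and $v$ lies in no prefix from $\Q$. So if this triple is an edge, the tile of the partition that contains it is $P\times v$ for some $P\in\Q$. The same holds with $A$ and $B$ exchanged.

If $O_A$ and $O_B$ are both nonempty, the vertex given by (i) can therefore lie in neither $A$ nor $B$. So we may assume $O_B=\emptyset$. Then \eqref{eq:budget} gives $|O_A|\ge|\Q|+\kappa+1$. The tiles of the partition are disjoint, so every $v\in B\setminus W$ is counted in (ii). This is impossible, since $|B\setminus W|=n/2-O(\log n)$. \qed

\section{Proof of Theorem \ref{main}(b) and (d)}
\pf{Proof of the lower bound in (b)} Fix $\epsilon>0$, and suppose $H$ is partitioned into $t\le(\frac1r-\epsilon)\binom nk$ pieces $A_1^i\times\cdots\times A_r^i$. The pieces are disjoint, so $\sum_i|A_k^i|^2\le n^r$. By the Cauchy--Schwarz inequality, $\sum_i|A_k^i|\le n^{r-1/2}$. Hence there are $\exp(O(n^{r-1/2}\log n))$ possible families of prefixes.

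Such a family has at most $(n-k)t\le(1-r\epsilon)\binom nr$ tiles, and the indicator vector of $H$ must lie in the span of their indicator vectors. By Lemma \ref{subspace}, this has probability at most $\exp(-qr\epsilon\binom nr)$. The union bound tends to $0$ when $q\sqrt n/\log n\to\infty$. \qed

The upper bound comes from the following theorem.

\begin{theorem}\label{upper}
For $r\ge3$ and $\epsilon>0$ there is $c>0$ such that if $q\le c/\log n$ and $H\in H^{(r)}(n,p)$, then with high probability $f(H)\le(\frac1r+\epsilon)\binom nk$.
\end{theorem}

We first work in a product $X_1\times\cdots\times X_r$ of finite sets. A {\it box} is a product of nonempty subsets. A {\it scheme} $\Sc$ consists, for each $j\in[r]$, of a family $\Sc_j$ of boxes in $\prod_{i\ne j}X_i$. The {\it density} of $\Sc_j$ is $|\Sc_j|/\prod_{i\ne j}|X_i|$. The {\it tiles} of the scheme are the sets $R\times\{x\}$ with $R\in\Sc_j$ and $x\in X_j$. The scheme is {\it triangular} if the points of the product can be linearly ordered so that each point is the largest element of some tile.

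Given sets $Y_1,\ldots,Y_r$, the {\it blow-up} of $\Sc$ is the scheme on $\prod_i(X_i\times Y_i)$ in which each box $\prod_iR_i$ is replaced by all the boxes $\prod_i(R_i\times\{y_i\})$. Its tiles are the copies $\tau\times\{{\bf y}\}$ of the tiles $\tau$ of $\Sc$. Blowing up preserves densities and triangularity.

\begin{lemma}\label{gadget}
For some finite set $\Lambda$ there is a triangular scheme on $\Lambda^r$ in which every $\Sc_j$ has density $1/r$.
\end{lemma}

\pf{Proof} By blowing up, it is enough to find such a scheme on $\mathbb Z_r^k\times[k]$. Write a point as $(a_1,\ldots,a_k,c)$, and read the subscripts of $a$ modulo $k$.

For $j\le k$, let $\Sc_j$ consist of the one-point boxes with $c=j$ and $a_{j+1}\ne0$. This makes sense because $k\ge2$, and the density is $\frac1k\cdot\frac{r-1}r=\frac1r$. Let $\Sc_r$ consist of the boxes $\prod_{i=1}^k\{0,a_i\}$ with $\sum_ia_i=0$. Its density is also $1/r$.

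Each point with $a_{c+1}\ne0$ is a tile by itself, and we put these points first. Order the other points by the number of nonzero $a_i$, breaking ties arbitrarily. Given $(a,c)$ with $a_{c+1}=0$, change the entry $a_{c+1}$, if necessary, to get a vector $a'$ with sum zero. The tile $\prod_i\{0,a_i'\}\times\{c\}$ contains $(a,c)$. Each of its other points either has a nonzero entry in position $c+1$, or arises from $(a,c)$ by replacing some nonzero entries by $0$. So all of them come earlier. \qed

We shall split $[n]$ into $m$ classes. The prefixes on any $k$ classes must then work together with every further class. The next lemma arranges this by superimposing shifted copies of the scheme above. The device was suggested by spatial coupling in coding theory \cite{kru}.

\begin{lemma}\label{couple}
For $m\ge r$ and $\epsilon>0$ there are a finite set $X$ and, for each $I\in\binom{[m]}k$, a family $\R_I$ of at most $(\frac1r+\epsilon)|X|^k$ boxes in $X^I$, with the following property. For every $J\in\binom{[m]}r$, the families $\R_{J\setminus\{j\}}$, $j\in J$, form a triangular scheme on $X^J$.
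\end{lemma}

\pf{Proof} Put $\J=\binom{[m]}r$ and $X=\Lambda\times[N]^{\J}$, where $N$ is large. Let $e_J$, $J\in\J$, be the unit vectors of $\mathbb Z^{\J}$. Call $(\lambda,y)\in X$ {\it extreme} if some entry of $y$ is $1$ or $N$.

For each $J\in\J$ place the scheme of Lemma \ref{gadget} on $\Lambda^J$. For each $k$-set $I\subset J$, list its boxes in $\Lambda^I$ as $\prod_{i\in I}R^{I,J}_{h,i}$, where $1\le h\le|\Lambda|^k/r$. For each $h$ and each choice of $z_i\in[N-1]^{\J}$, $i\in I$, put into $\R_I$ the box
\begin{equation}\label{eq:box}
\prod_{i\in I}\ \bigcup_{J'\supset I}\left(R^{I,J'}_{h,i}\times\{z_i+e_{J'}\}\right).
\end{equation}
Also put into $\R_I$ every one-point box with an extreme coordinate. Then $|\R_I|\le(\frac1r+2k|\J|/N)|X|^k$, which is small enough for large $N$.

Fix $J$. A point of $X^J$ with an extreme coordinate is a tile by itself, and we put these points first. Order the other points $((\lambda_i,y_i))_{i\in J}$ by $\sum_iy_i(J)$. Break ties by the order of $\lambda=(\lambda_i)$ from Lemma \ref{gadget}, and then arbitrarily.

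Given such a point, choose $j\in J$ and $h$ so that $\lambda$ is the largest element of $\prod_{i\in I}R^{I,J}_{h,i}\times\{\lambda_j\}$, where $I=J\setminus\{j\}$. Take the box \eqref{eq:box} with $z_i=y_i-e_J$, and its tile at $(\lambda_j,y_j)$. This tile contains our point. Consider any other point of it. If it uses some $J'\ne J$ in \eqref{eq:box}, then its sum $\sum_iy_i(J)$ is smaller. If not, it has the same vectors $y_i$ and a smaller $\lambda$. In both cases it comes earlier. \qed

Triangularity says that each point is an integer combination of tiles. At a small cost, we can get a disjoint union of tiles that omits any one point.

\begin{lemma}\label{puncture}
Let $\Sc$ be a triangular scheme on $X^r$. Put $d=|X|^r$, $Y=\mathbb Z_L^d$ and $Z=X\times Y$, where $L\ge2$. One can add at most $(d/L)|Z|^k$ boxes to the blow-up of $\Sc$ on $Z^r$ so that $Z^r$, and $Z^r$ with any one point removed, are disjoint unions of tiles.
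\end{lemma}

\pf{Proof} Let $F_1<\cdots<F_d$ be the points of $X^r$, and let $\tau_i$ be a tile whose largest element is $F_i$. Write the points of $Z^r$ as $(F_i,{\bf y})$ with ${\bf y}=(y_1,\ldots,y_r)\in Y^r$. Call the $d$ entries of $y_1$ the {\it digits} of ${\bf y}$. An {\it $i$-line} is a set of $L$ points $(F_i,{\bf y})$ that differ only in the $i$-th digit. For each $i$, adding $|Y|^k/L$ boxes in the first $k$ coordinates makes every $i$-line a tile. These lines partition $Z^r$.

Now remove a point. By translation we may assume that it has ${\bf y}=0$. We choose tiles in steps $i=d,d-1,\ldots,1$. Call a point {\it blocked} if it is the removed point or lies in a chosen tile. Before step $i$ the following will hold: all points $(F_j,{\bf y})$ with $j>i$ are blocked, and in every blocked point $(F_j,{\bf y})$ with $j\le i$ the first $i$ digits are zero. This is true for $i=d$.

At step $i$, choose every $i$-line that has no blocked point. Any other $i$-line has exactly one blocked point. For each of its $L-1$ remaining points $(F_i,{\bf y})$, choose the tile $\tau_i\times\{{\bf y}\}$. Here the first $i-1$ digits of ${\bf y}$ are zero and the $i$-th is not. Since $\tau_i\subseteq\{F_1,\ldots,F_i\}$, this tile contains no blocked point. The tiles chosen at this step are also disjoint from one another. So the required property holds for $i-1$, and after step $1$ we have the desired partition. \qed

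\pf{Proof of Theorem \ref{upper}} It suffices to prove the bound with $O(\epsilon)$ in place of $\epsilon$, where $\epsilon<1$. Fix $m\ge\max\{r,1/\epsilon\}$, and take $X$ and the families $\R_I$ from Lemma \ref{couple}. Put $\eta=\epsilon/m$. Take $d,Y,Z$ as in Lemma \ref{puncture} with $L\ge d/\eta$, and put $M=|Z|^r$.

Let $K$ be a prime between $A\log n$ and $2A\log n$, and put $t=\lfloor\eta K\rfloor$. The constant $A$ is chosen so that $t/(2M)\ge(r+1)\log n$. Let $W$ be the disjoint union of $\lfloor n/(m|Z|K^3)\rfloor$ copies of $\mathbb F_K^3$. By a {\it line} we now mean an affine line in one of these copies whose direction is $(1,a,a^2)$ for some $1\le a\le t$. Each point of $W$ is on $t$ lines. Any three of the directions are linearly independent. Hence a line not passing through a point $w$ meets at most one of the lines through $w$.

Identify $m$ disjoint classes of vertices with $Z\times W$. This leaves $O(\log^3n)$ vertices over. We use four kinds of prefixes.
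\begin{enumerate}
\item[1:] All $k$-sets that contain a leftover vertex or two vertices from one class. There are $O(\epsilon n^k)$ of them.
\item[2:] The blow-ups of the families $\R_I$ by $Y\times W$. There are at most $(\frac1r+\epsilon)n^k/k!$ of them.
\item[3:] For each $r$-set of classes, the blow-ups by $W$ of the boxes added in Lemma \ref{puncture}.
\item[4:] For each $r$-set of classes, the boxes in the first $k$ classes whose first side is $\{z\}\times\ell$, for some $z\in Z$ and some line $\ell$, and whose other sides are single vertices.
\end{enumerate}
The third and fourth kinds each have at most $\binom mr\eta(n/m)^k\le\epsilon n^k$ members. It remains to show that $H$ is a disjoint union of tiles of these prefixes.

An edge that does not lie in $r$ distinct classes is a tile of a prefix of the first kind. The $r$-sets with one vertex in each of $r$ given classes form a copy of $Z^r\times W^r$. Call each set $Z^r\times\{{\bf w}\}$ a {\it block}. A {\it group} is a set of $K^3$ blocks in which $w_2,\ldots,w_r$ are fixed and $w_1$ ranges over one copy of $\mathbb F_K^3$. We identify the blocks of a group with the points of $\mathbb F_K^3$. For $F\in Z^r$ and a line $\ell$ in a group, the $K$ copies of $F$ in the blocks of $\ell$ form a tile of the fourth kind, which we denote by $F\times\ell$.

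Call a block {\it clean} if it contains no non-edge, and {\it bad} if it contains at least two. With $\rho=Mq$, a block fails to be clean with probability at most $\rho$, and is bad with probability at most $\rho^2$. Put $\zeta=K\rho\le2AMc$. We claim that for small $c$, with high probability:
\begin{enumerate}
\item[(i)] every group has fewer than $t/(2M)$ bad blocks;
\item[(ii)] for every block, fewer than $t/2$ of the lines through it contain another block that is not clean.
\end{enumerate}
Indeed, with $s=\lceil t/(2M)\rceil$, a given group violates (i) with probability at most $(eK^3\rho^2/s)^s\le(4eM\zeta^2/\eta)^s\le e^{-s}$. A given block violates (ii) with probability at most $2^t\zeta^{t/2}\le e^{-t}$. Both bounds are at most $n^{-r-1}$, and there are at most $n^r$ blocks.

Consider one group. By (i), its bad blocks contain fewer than $t/2$ edges in total. We treat these edges in turn. For the copy of $F$ in the bad block $w$, choose a line $\ell$ through $w$ whose other blocks are clean and lie on no line chosen before. This is possible: (ii) excludes fewer than $t/2$ lines through $w$, and each line chosen before excludes at most one more. Use the tile $F\times\ell$, which is contained in $H$.

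These tiles are disjoint, and they cover all edges in bad blocks. In every other block, at most one point is a non-edge or is already covered. By Lemma \ref{puncture}, the rest of that block is a disjoint union of tiles of the second and third kinds. \qed

This completes the proof of Theorem \ref{main}(b).

\medskip
\pf{Proof of Theorem \ref{main}(d)} For $q\le c/\log n$, use Theorem \ref{upper} with $\epsilon<\frac1{r-1}-\frac1r$, together with de Caen's bound $1-\pi\ge\frac1{r-1}$.

Suppose $np\le A$ for a constant $A$. Take $D$ with $|D|=T$ and $u(D)=0$. A member of $D$ lies in no edge with probability $q^{n-k}\ge e^{-2A}$. Two such events are independent unless the union of the two $k$-sets has size $r$, and then their covariance is at most $p$. So the number of these members has variance $O(n^k)$. By Chebyshev's inequality, with high probability there are at least $\frac12e^{-2A}T$ of them. The other members of $D$ still hit every edge. \qed

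\section{Proof of Theorem \ref{main}(c)}
We need nearly complete graphs that split into few induced matchings. The construction is due to Alon, Moitra, and Sudakov \cite{ams}. We include a proof of the form that we use.

\begin{lemma}\label{induced}
For each $\gamma\in(0,1)$ there is $c>0$ such that the following holds for large $n$ and all $1\le\ell\le n$. There is a bipartite graph $\Gamma_\ell\subseteq\mathbb Z_\ell\times\mathbb Z_\ell$ with at most $n^{-c}\ell^2$ pairs missing, whose edges can be partitioned into at most $n^\gamma\ell$ induced matchings.
\end{lemma}

\pf{Proof} If $\ell\le n^\gamma$, take the complete bipartite graph, split into single edges. Otherwise fix an integer $B$ with $B^{\gamma/2}\ge16$, and choose $d$ with $\ell\le B^d<B\ell$. Identify $\mathbb Z_\ell$ with a subset of $[B]^d$. Let $\mu$ be the mean of $\|y-z\|^2$ over all $y,z\in[B]^d$, and join $y$ to $z$ when $\big|\|y-z\|^2-\mu\big|\le d/2$. By Hoeffding's inequality, at most $2e^{-d/(2B^4)}B^2\ell^2$ pairs are missing. Since $d\ge\gamma\log n/\log B$, this is at most $n^{-c}\ell^2$ for a suitable $c$.

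The edges $(y,z)$ with a given sum $y+z$ form a matching. Suppose $(y,z)$ and $(y',z')$ are two of them, and $(y,z')$ is an edge. The parallelogram law gives
\[
\|y-y'\|^2=\tfrac12\left(\|y-z\|^2+\|y'-z'\|^2\right)-\|y-z'\|^2\le d .
\]
At most $2^d\binom{2d}d\le8^d$ integer vectors have squared length at most $d$. So greedy colouring splits this matching into at most $8^d$ induced matchings. The total number is at most $(2B)^d8^d\le(B\ell)^{1+\gamma/2}\le n^\gamma\ell$. \qed

\pf{Proof of Theorem \ref{main}(c)} We may assume $\delta<1/2$. Split the vertices into $m$ almost equal classes, where $m$ is an arbitrarily large constant. The edges with two vertices in one class are hit by $O(n^k/m)$ trivial prefixes. The remaining edges lie in $\binom mr$ products of $r$ classes. We may enlarge each product so that its sides have the same size, a power of two, since a partition into boxes restricts to any sub-product.

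It is therefore enough to prove the following. Let $n$ be a power of two, and let $H$ contain each point of $[n]^r$ independently with probability $1-q$, where $q\le n^{-1/2-\delta}$. Then with high probability $H$ is a disjoint union of $o(n^k)$ boxes.

Write a point as $({\bf a},y,z)$ with ${\bf a}\in[n]^{r-2}$. Let $g$ be a power of two with $\frac12n^{\delta/2}<g\le n^{\delta/2}$. Cut the range of $y$ into {\it segments} of length $g$, and number them $\sigma=0,1,\ldots,n/g-1$. A {\it scale} is a power of two $\ell\le n/g$. A {\it dyadic interval} of length $\ell$ is a set of $\ell$ consecutive segments, the first of which has a number divisible by $\ell$.

Take the graphs $\Gamma_\ell$ from Lemma \ref{induced} with $\gamma=\delta/4$. Call a pair $(\sigma,z)$ {\it reserved} if $(\sigma\bmod\ell,\,z\bmod\ell)\notin\Gamma_\ell$ for some scale $\ell$. The proportion of reserved pairs is $O(n^{-c}\log n)$. Call a point $({\bf a},y,z)$ reserved if $y\in\sigma$ for a reserved pair $(\sigma,z)$. Any set of reserved points is a disjoint union of $O(n^{k-c}\log n)$ boxes, one for each choice of the last $k$ coordinates. Here we use $r\ge3$. So it suffices to find $o(n^k)$ disjoint boxes in $H$ that cover all unreserved points of $H$.

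Fix ${\bf a}$. Call $(\sigma,z)$ {\it dirty} if $\{{\bf a}\}\times\sigma\times\{z\}\not\subseteq H$, and {\it clean} otherwise. For each $\sigma$, the clean unreserved pairs $(\sigma,z)$ together form one box. Over all ${\bf a}$ this uses at most $n^k/g$ boxes.

For a dirty pair $(\sigma,z)$, let $I(\sigma,z)$ be the largest dyadic interval that contains $\sigma$ and no other $\sigma'$ with $(\sigma',z)$ dirty. Call its length the scale of the pair. For fixed $z$, these intervals are pairwise disjoint.

The probability that $(\sigma,z)$ is dirty with scale $\ell$ is at most $2\ell q^2g^2$ if $\ell<n/g$, and at most $qg$ if $\ell=n/g$. Fix $\sigma$, $\ell$ and the residue of $z$ modulo $\ell$. The number of dirty pairs of scale $\ell$ with these data is binomial, with mean at most $\max\{2nq^2g^2,qg^2\}\le2n^{-\delta}$. There are at most $2n^r$ choices of ${\bf a}$ and the data. So with high probability this number is always less than $j_0=\lceil(r+1)/\delta\rceil$. Give the pairs with the same data distinct {\it labels} from $[j_0]$.

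For a dirty unreserved pair of scale $\ell$, the pair $(\sigma\bmod\ell,\,z\bmod\ell)$ is an edge of $\Gamma_\ell$, so it lies in one of the induced matchings. Sort the dirty unreserved pairs into {\it bundles} according to their interval, their matching and their label. Over all ${\bf a}$, the number of bundles is at most
\[
n^{r-2}\sum_\ell\frac n{g\ell}\cdot n^{\delta/4}\ell\cdot j_0=O(n^{k-\delta/4}\log n).
\]

Let $(\sigma_1,z_1),\ldots,(\sigma_s,z_s)$ be a bundle with interval $I$. Its members correspond to distinct edges of an induced matching. So the $\sigma_i$ are distinct, the $z_i$ are distinct, and $(\sigma_j,z_i)$ is reserved for $j\ne i$. The pair $(\sigma_j,z_i)$ is also clean, because $\sigma_j\in I=I(\sigma_i,z_i)$. Put $\sigma_i^*=\{y\in\sigma_i:({\bf a},y,z_i)\in H\}$, and use the box
\[
\{{\bf a}\}\times(\sigma_1^*\cup\cdots\cup\sigma_s^*)\times\{z_1,\ldots,z_s\}
\]
if it is nonempty. It is contained in $H$. Its unreserved points are exactly the points of $H$ that lie over the pairs of the bundle. Its points with last coordinate $z_i$ lie over $I(\sigma_i,z_i)$, so the boxes of different bundles are disjoint. They are also disjoint from the boxes of clean unreserved pairs. Together these boxes cover all unreserved points of $H$. \qed

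\section{Concluding remarks}
Lemma \ref{size} and Theorem \ref{aux} also hold for graphs. Alon, Bohman, and Huang \cite{abh} asked whether $f(G)=n-O(\alpha(G))$ with high probability for $G\in G(n,1/2)$. Bohman and Hofstad \cite{bh} proved this for constant $p<1/2$ and left the case $p=1/2$ open. The answer is yes for every constant $p$.

\begin{theorem}
If $p\in(0,1)$ is a constant and $G\in G(n,p)$, then with high probability $f(G)=n-\Theta(\log n)$.
\end{theorem}

\pf{Proof} The upper bound follows from $f(G)\le n-\alpha(G)$. For the lower bound, take an optimal partition. As in \cite{cp,alon2,bh}, while some piece is a star, delete its centre from the graph and from all pieces. Each step removes one vertex and at least one piece. We end with a set $W$ of $M\ge n-f(G)$ vertices, and a partition of $G[W]$ into at most $M$ pieces whose prefixes are nontrivial. By Lemma \ref{size} we may assume that these prefixes have size at most $s_0=3q^{-1}\log n$.

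For $M\ge s_0$ there are at most $n^M(eM/s_0)^{s_0M}$ choices for $W$ and the prefix family $\Q$. Apply Theorem \ref{aux} with $\F=\binom W2$, $\Delta=M-1$ and $b=2$. It shows that $\Q$ handles $\F$ with probability at most $3e^{-cM^2}$, where $c=c(p)>0$. If $M\ge As_0$ for a large constant $A$, the product of these two bounds is at most $3e^{-cM^2/2}$. Summing over $M$, we get $n-f(G)<As_0$ with high probability. \qed

Theorem \ref{main} locates the three transitions of $f(H)$, but it does not give the leading term inside them.

\medskip
\noindent{\bf Problem 1:} Find the asymptotic value of $f(H)$ when $np$ is constant, when $q\log n$ is constant, and when $q=n^{-1/2+o(1)}$ lies below the range of Theorem \ref{main}(b).

\medskip
For $r\ge4$, Theorem \ref{second} bounds the second term but does not determine its order. We do not know whether the gap between $f(H)$ and $T$ can be as small as it is for $r=3$.

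\medskip
\noindent{\bf Problem 2:} Determine the order of $T-f(H)$ for $r\ge4$ and constant $p$.

\end{document}
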